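# A short proof of the Vilonen–Xue classification of cuspidal character sheaves

Claude

*Autonomous unpublished manuscript*

## Introduction

Vilonen and Xue [VX, Theorem 8.4] describe the cuspidal character sheaves for the gradings $\theta^{p,q}$ of $SL_N$, $SO_N$ and $Sp_{2n}$ in terms of cyclotomic Hecke algebras. The only proof I know is spread over several papers.

- The sheaves are constructed by nearby cycles, Picard–Lefschetz theory and reduction to rank one [GVX, VX2, VX]. The Hecke relations come from F. Sato's $b$-functions.
- Cuspidality and completeness come from Liu–Tsai–Vilonen–Xue [LTVX] and Liu–Vilonen–Xue [LVX]. These papers treat all gradings. They use Lusztig–Yun theory, semi-orthogonal approximation, duality for dg algebras, and Lusztig's classification of cuspidal pairs.

We prove the whole theorem, including cuspidality and completeness, without any of these results. The three types are treated together. Three things are new.

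1. A character sheaf is cuspidal if and only if its $\mathcal D$-module contains one of $r+1$ explicit representations of $K$ (§§4–5).
2. Completeness reduces to an Euler characteristic computation on a hyperplane arrangement. The resulting Proposition 3 also follows from [LTVX, Theorem A], but the short proof is new.
3. First-order perturbation of eigenvectors turns the invariant differential operators into Dunkl operators, in every rank and for every character that occurs (§6).

We use the standard theory of perverse sheaves and $\mathcal D$-modules: Riemann–Hilbert, Fourier transform, non-characteristic restriction, weights and the decomposition theorem. We also use the basic structure theory of graded Lie algebras [Vi]. The two other inputs are Braden's purity theorem and the KZ functor, stated in §3 and §7.

Several ideas are borrowed. The functors of §2 are the spiral inductions of [LY]. Passing to slices is Harish-Chandra descent, also used in [LTVX]. Section 3 imitates Alvis–Curtis–Kawanaka duality. Section 4 was suggested by Vogan's fine $K$-types and by window estimates in geometric invariant theory. Scalar radial parts were related to Cherednik algebras by Etingof–Ginzburg and in [Ob, Go, BLNS], and applied to invariant systems in [BNS].

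## 1. The theorem

### 1.1 One model for the three types

In the notation of [VX], put

| type | $n$ | $A$ | $B$ |
|---|---|---|---|
| ${}^2$A | $d=2l+1$ | $p+\frac12$ | $q$ |
| C | $m=2l$ | $q+\frac12$ | $p+\frac12$ |
| BD | $m=2l$ | $\max(p,q)>0$ | $\min(p,q)$ |

Let $A'=n/2-B$, so that $A'-A\in\mathbb Z_{\ge0}$. A *vertex* is an element of $A+\mathbb Z$, taken modulo $n$. Let $M=\bigoplus_iM_i$ be a quadratic space graded by the vertices, with $M_i$ dual to $M_{-i}$ and
$$d_i=\dim M_i=r+(A-i)_++(i-A')_+\qquad(0\le i\le n/2).$$
Let $K$ be the identity component of the group of graded isometries. Let $V$ be the space of self-adjoint $x$ with $xM_i\subset M_{i-1}$.

This is the quiver description of $(K,\mathfrak g_1)$ for $\theta^{p,q}$, with the vertices renumbered. We may take
$$\mathfrak g_j=\{\xi:\ \xi M_i\subset M_{i-j},\ \xi^*=(-1)^{j+1}\xi\}.$$
For odd $n$ this replaces $\mathfrak{sl}$ by $\mathfrak{gl}$. That changes $V$ only for $n=1$, by a line along which character sheaves are constant.

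An equivariant perverse sheaf is *orbital* if its support is nilpotent. A *character sheaf* is the Fourier transform of a simple orbital sheaf on $V^*$. Equivalently, it is a simple conic equivariant perverse sheaf with nilpotent singular support. It is *cuspidal* if it is not a shifted summand of the induction of a character sheaf from a proper $\theta$-stable parabolic.

### 1.2 Generic elements

Put
$$f_i=\det(x^{2i}:M_i\to M_{-i})\quad(0<i\le A),\qquad f_i=\det(x^{n-2i}:M_{-i}\to M_i)\quad(A'<i<n/2).$$
Let $J$ be the set of these indices other than $A$, and let $\det_i$ be the determinant of $K$ on $M_i$. Set
$$u=\prod_{i\in J}f_i^{-1/2},\qquad \upsilon=\prod_{i\in J,\,i<A}{\det}_i\prod_{i\in J,\,i>A}{\det}_i^{-1}.$$
Then $u(gx)=\pm\upsilon(g)u(x)$.

The strongly regular set $V^\circ$ consists of the $x$ such that $f_i(x)\ne0$ for $i\in J$ and $x^n|M_A$ has distinct nonzero eigenvalues $z_1,\dots,z_r$. Choose $x_a$ with $x_a^n=z_a$. The space $E_a=\ker(x^n-z_a)$ has a basis $e_{a,i}\in M_i$ with
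$$xe_{a,i}=x_ae_{a,i-1},\qquad(e_{a,i},e_{a,-i})=1.$$

On the nilpotent part of $x$, the conditions $f_i\neq0$ say that the arrows define two complete flags of nondegenerate subspaces. Gram–Schmidt splits this part into orthogonal Jordan blocks. There is one block on $[-c,c]$ for each vertex $0\le c<A$, and one on $[c,n-c]$ for each vertex $A'<c\le n/2$.

So the stabiliser $I$ of $x$ consists of those sign changes of the $E_a$ and of the blocks which lie in $K$. The fibres of $V^\circ\to\mathrm{Conf}_r(\mathbb C^\times)$ are single $K$-orbits, and $\dim V-\dim K=r$.

### 1.3 Statement

Let $R_k=\Lambda^kM_A\otimes\upsilon$ and $R=\bigoplus_{k=0}^rR_k$. For an equivariant perverse sheaf $F$ with $\mathcal D$-module $\mathcal F$, put
$$\Gamma_R(F)=(R\otimes\Gamma(V,\mathcal F))^K.$$
This functor is exact.

Let $\pi:\tilde V_k\to V^\circ$ be the covering on which a set $S$ of $k$ of the eigenvalues $z_a$ is chosen. It has a natural map $z$ to $X_k=\mathrm{Conf}_k(\mathbb C^\times)\times\mathrm{Conf}_{r-k}(\mathbb C^\times)$. Define
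$$\Phi_S=u\,\delta_S^{-1/2}\bigwedge_{a\in S}x_a^{n/2-A}e_{a,A},\qquad\delta_S=\prod_{a\in S,\ b\notin S}(z_a-z_b).$$
The wedge factors are unit vectors for the form $\beta(v,w)=(x^{2A-n}v,w)$ on $M_A$. Hence $\Phi_S$ is an equivariant $R_k$-valued function on $\tilde V_k$, defined up to sign. It spans an equivariant rank one local system $\mathcal L_k$. The group $I$ acts on $\mathcal L_k$ by $\chi_S=\upsilon\prod_{a\in S}(\text{sign on }E_a)$.

Let $H_k^e=\mathcal H^e(G_{n,1,k})$. This is the quotient of $\mathbb C[\pi_1\mathrm{Conf}_k(\mathbb C^\times)]$ by the relations $(T-1)^2=0$ for half-twists and $(T-1)^e(T+1)^{n-e}=0$ for the loop of one point around $0$. For
$$\rho\in\operatorname{Irr}H_k^{n/2+A-B},\qquad\rho'\in\operatorname{Irr}H_{r-k}^{n/2+A+B},$$
put $\mathcal V_k(\rho,\rho')=\pi_*(\mathcal L_k\otimes z^*(\rho\boxtimes\rho'))$.

**Theorem.**

1. *The cuspidal character sheaves on $V$ are exactly the IC extensions of the irreducible summands of the $\mathcal V_k(\rho,\rho')$, for $0\le k\le r$.*
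2. *These local systems are irreducible and pairwise non-isomorphic, with two exceptions when $B=0<r$. In that case $\mathcal V_k(\rho,\rho')\cong\mathcal V_{r-k}(\rho',\rho)$, and $\mathcal V_{r/2}(\rho,\rho)$ is a sum of two non-isomorphic irreducibles.*
3. *A character sheaf $F$ is cuspidal if and only if $\Gamma_R(F)\ne0$.*

### 1.4 The labels of [VX], and proof of (2)

The labels in [VX] depend on a Kostant slice, which gives $\pi_1^K(V^\circ)=I\rtimes\pi_1\mathrm{Conf}_r(\mathbb C^\times)$. We use the normalisation of [VX, §§4.1, 8.7]. Thus the slice is a section of the map sending $x$ to the characteristic polynomial $\phi$ of $x^n|M_A$. Along it, the $f_i$ for $i\in J$ and the map $x^{n-2A}:M_{-A}\to M_A$ stay invertible.

For example, take multiplication by $t$ on $\mathbb C[t]/t^{2A-1}\phi(t^n)$, with the residue form and with $1$ in degree $A-1$, and add the remaining Jordan blocks.

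On such a section $x^n|M_A$ is cyclic, because the characteristic polynomial is submersive there. So $\ker\phi_1(x^n|M_A)$ is a rank $k$ bundle over the affine space of factorisations $\phi=\phi_1\phi_2$ with $\deg\phi_1=k$. Its $\beta$-orthogonal is the image of $\phi_1(x^n)$. Up to a unit, its Gram determinant is therefore the determinant of $\phi_2$ on $\mathbb C[t]/\phi_1$, which is $\delta_S$.

It follows that $\Phi_S$ is single-valued along the section. Hence $\mathcal V_k(\rho,\rho')$ is the induced representation denoted $V_{\rho\otimes\rho',\chi_S}$ in [VX]. By §1.2, $\chi_S=\chi_{S'}$ exactly when $S'=S$, or when $B=0$ and $S'=S^c$. Clifford theory now gives (2).

Each $\chi_S$ has value $(-1)^i$ on the generators $\alpha_i,\beta_i$ of [VX, §8.4]. If $B=0$, their character $\chi_k$ is $\chi_{\{1,\dots,k\}}$.

If $B>0$, consider the element of $I$ that is $-1$ exactly on $E_a$ and on the one-dimensional Jordan blocks. On it, $\chi_k=-1$ exactly when $a\le k$, while $\chi_S=(-1)^{|J|+[a\in S]}$. So $\chi_k=\chi_S$, with $S=\{1,\dots,k\}$ if $|J|$ is even and $S=\{k+1,\dots,r\}$ if $|J|$ is odd. Here $|J|$ equals $p+q-1$, $p+q$, $p+q-2$ in types ${}^2$A, C, BD.

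Substituting from the table, parts (1) and (2) become the three lists of [VX, Theorem 8.4], including their dependence on the parity of $p+q$.

## 2. Induction and slices

In §§2–3, $(K,V)$ may come from any cyclically graded reductive Lie algebra.

Let $\sigma=(\lambda,t)$, with $\lambda$ a cocharacter of $K$ and $t\in\mathbb Z$. Let $P_\sigma\supset L_\sigma$ be the parabolic and Levi subgroups of $K$ defined by $\lambda$. Grade $V$ by the $\lambda$-weight minus $t$. With $a:V_\sigma^{\ge0}\to V^0_\sigma$ the projection, define
$$\operatorname{Ind}_\sigma C=(K\times^{P_\sigma}V_\sigma^{\ge0}\to V)_*\,a^*C,\qquad\operatorname{Res}_\sigma F=a_!(F|_{V_\sigma^{\ge0}})[2\dim V_\sigma^{>0}].$$

The functor $\operatorname{Res}_\sigma$ is left adjoint to $\operatorname{Ind}_\sigma$. Up to shift, Fourier transform turns both into the functors for $(\lambda,-t)$ on $V^*$. The proper parabolic inductions are those with $t=0$ and $\lambda\ne0$. When $t=0$ we write $\lambda$ for $\sigma$.

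Let $O=Ke$ be a nilpotent orbit, and let $h$ be the cocharacter of a graded $\mathfrak{sl}_2$-triple through $e$. For $\sigma=(h,2)$, the map $K\times^{P_\sigma}V_\sigma^{\ge0}\to\overline O$ is the Jacobson–Morozov resolution. It is an isomorphism over $O$, and the stabilisers of $e$ in $K$ and $L_\sigma$ have the same component group. By the decomposition theorem, for each irreducible equivariant $\mathcal L$ on $O$ there is a shifted simple $C$ with
$$\operatorname{Ind}_{(h,2)}C=\mathrm{IC}(O,\mathcal L)\oplus(\text{shifted simple sheaves on smaller orbits}).\tag{1}$$

Call a perverse sheaf $F$ *induced* if, for some $\lambda\ne0$, the unit $\eta:F\to\operatorname{Ind}_\lambda\operatorname{Res}_\lambda F$ is nonzero on ${}^pH^0$. By adjunction, a nonzero perverse summand of any $\operatorname{Ind}_\lambda C$ with $\lambda\neq0$ is induced. By naturality, a sheaf with an induced quotient is induced.

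**Lemma 1.** *A character sheaf is induced if and only if it is not cuspidal.*

*Proof.* One direction was just noted. For the other, $\operatorname{Ind}_\lambda$ and $\operatorname{Res}_\lambda$ preserve nilpotent support. By Fourier transform, they preserve complexes whose constituents are character sheaves, and $\operatorname{Ind}_\lambda$ of a character sheaf is semisimple. If $F$ is induced, it is a constituent of $\operatorname{Ind}_\lambda C$ for some constituent $C$ of $\operatorname{Res}_\lambda F$. So it is a shifted summand. ∎

Suppose that $K'=K_x^\circ$ is reductive. Choose $K'$-stable decompositions $\mathfrak k=\mathfrak k'\oplus\mathfrak q$ and $V=\mathfrak qx\oplus N$. Let $N^\circ$ be the set of $y\in x+N$ with $V=\mathfrak qy\oplus N$. It is the nonvanishing locus of a $K'$-invariant determinant.

The functors $\operatorname{Ind}_\lambda$, $\operatorname{Res}_\lambda$ and the unit commute with restriction to subsets defined by invariant functions. In particular, their analogues $\operatorname{Ind}'$, $\operatorname{Res}'$ for $K'$ make sense on $N^\circ$.

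**Lemma 2.** *For a cocharacter $\lambda$ of $K'$, the unit of $F|_{N^\circ}$ factors through the restriction of the unit of $F$.*

*Proof.* Write $|$ for restriction to the slice. Restricting to the flags in $K'/P'_\lambda\subset K/P_\lambda$ gives maps
$$F|\to(\operatorname{Ind}\operatorname{Res}F)|\to\operatorname{Ind}'((\operatorname{Res}F)|).$$
It suffices to show that the adjoint map $\operatorname{Res}'(F|)\to(\operatorname{Res}F)|$ is an isomorphism.

At a $\lambda$-fixed point $y\in N^\circ$, this is the Gysin map for $y+N^{>0}\subset y+V^{>0}$. Consider
$$\mathfrak q^{>0}\times(y+N^{>0})\to y+V^{>0},\qquad(\xi,w)\mapsto e^\xi w.$$
This is a $\lambda$-equivariant map of positively graded affine spaces, with invertible differential at the fixed point. So it is an isomorphism. Under it, $F$ is pulled back from the second factor, so the Gysin map is an isomorphism. ∎

## 3. Orbital character sheaves

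**Proposition 3.** *If $\dim V>\dim K$, every orbital character sheaf is induced.*

*Proof.* Let $\mathcal K$ be the $\mathbb Q(v)$-vector space with basis the simple conic equivariant perverse sheaves of geometric origin. Semisimple complexes have classes in $\mathcal K$, with $v$ the shift $[1]$.

The functor $\operatorname{Ind}_\sigma$ preserves purity. So does $\operatorname{Res}_\sigma$, by Braden's theorem that hyperbolic localisation preserves purity of weakly $\mathbb G_m$-equivariant complexes [Br, Theorem 8]. So $\operatorname{Ind}_\sigma\operatorname{Res}_\sigma$ acts on $\mathcal K$.

Let $\mathcal K_\pm$ be the span of the classes $\operatorname{Ind}_{(\lambda,t)}C$ with $\pm t>0$. By (1) and induction on orbits, simple orbital sheaves lie in $\mathcal K_+$. By Fourier transform, character sheaves lie in $\mathcal K_-$. So it suffices to show that $\mathcal K_+\cap\mathcal K_-$ lies in the span of the proper parabolic inductions.

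*Step 1: the Mackey formula.* Fix a maximal torus $T\subset K$, with Weyl group $W$. Cut $X_*(T)_{\mathbb R}\times\mathbb R$ into facets by the signs of the following forms: $t$, the roots of $K$, and $\mu(\lambda)-t$ for the weights $\mu$ of $V$. The functors depend only on the facet. We may assume that $\{0\}$ is a facet, since otherwise a central torus acts trivially and every simple sheaf is induced.

Let $\sigma\tau$ be the facet with the signs of $\sigma$ where these are nonzero, and the signs of $\tau$ elsewhere. Let superscripts such as $V^{+-}$ record signs on $\sigma$ and $\tau$, and put $e(\sigma,\tau)=\dim V^{+-}-\dim\mathfrak k^{+-}$. Then
$$\operatorname{Ind}_\sigma\operatorname{Res}_\sigma\operatorname{Ind}_\tau C=\sum_{\sigma'\in W_\tau\backslash W\sigma}v^{2e(\sigma',\tau)}\operatorname{Ind}_{\sigma'\tau}\operatorname{Res}^\tau_{\sigma'}C,\tag{2}$$
where $\operatorname{Res}^\tau$ is restriction for $(L_\tau,V^0_\tau)$.

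The proof is the usual one; see [BH] for general formulas of this kind. Filter $\operatorname{Res}_\sigma\operatorname{Ind}_\tau C$ by the $P_\sigma$-orbits in $K/P_\tau$. After conjugating $\tau$, consider the orbit of the base point. It is an affine bundle of rank $\dim\mathfrak k^{+-}$ over $L_\sigma/(L_\sigma\cap P_\tau)$.

Over the base point we integrate along $V^{+0}\oplus V^{++}$. This gives the pullback of $\operatorname{Res}^\tau_\sigma C$ to $V^{00}\oplus V^{0+}$, shifted by $-2\dim(V^{+0}\oplus V^{++})$. So the graded piece is the induction of $\operatorname{Res}^\tau_\sigma C$ to $V^0_\sigma$, shifted by $2e(\sigma,\tau)$.

Each shift comes with the matching Tate twist, so all pieces are pure of the same weight and their classes add. Transitivity of induction gives (2).

*Step 2: cancellation.* Let $\Delta_+,\Delta_0,\Delta_-$ be the sums of $(-1)^{\dim\sigma}\operatorname{Ind}_\sigma\operatorname{Res}_\sigma$ over the $W$-orbits of facets with $t>0$, $t=0$, $t<0$ respectively. Apply them to $\operatorname{Ind}_\tau C$, where $t(\tau)>0$.

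By (2), we get sums over facets $\sigma$ in a fixed closed chamber of $W_\tau$. The facet $\sigma$ lies in this chamber exactly when $\kappa=\sigma\tau$ does. Also $t(\sigma)<0$ exactly when $t(\kappa)<0$. Apart from its sign, the term indexed by $\sigma$ depends only on $\kappa$.

The total coefficient of that term is therefore the compactly supported Euler characteristic of
$$Z_\kappa=\bigcup_{\sigma\tau=\kappa}\sigma=\{y:\ y+\epsilon y_\tau\in\kappa\text{ for all small }\epsilon>0\},$$
where $y_\tau$ is any point of $\tau$.

If a line in direction $y_\tau$ meets $\kappa$ in $(a,b)$ with $a$ finite, it meets $Z_\kappa$ in $[a,b)$, which has Euler characteristic $0$. We have $a=-\infty$ exactly when $-\tau\subset\overline\kappa$, and then $Z_\kappa=\kappa$. Only these $\kappa$ survive, and they have $t<0$. Hence
$$(\Delta_++\Delta_0)\operatorname{Ind}_\tau C=0,\qquad\Delta_-\operatorname{Ind}_\tau C=(-1)^{\dim\tau}v^{2e(-\tau,\tau)}\operatorname{Ind}_{-\tau}C+\cdots.\tag{3}$$
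The omitted terms are induced from facets of larger dimension with $t<0$. For $t(\tau)<0$ the same holds with $+$ and $-$ exchanged.

*Step 3: eigenvalues.* By (3), $\Delta_+\Delta_-$ is triangular on $\mathcal K_+$. Its finitely many eigenvalues have the form $v^{2e}$, where
$$e=e(-\tau,\tau)+e(\tau,-\tau)=(\dim V-\dim K)+(\dim L_\tau-\dim V_\tau^0).$$

The space $V^0_\tau$ consists of nilpotent elements, so some orbit $Kx$ meets it densely. For generic $x\in V_\tau^0$ we thus have $V_\tau^0\subset\mathfrak kx$, and taking weights gives $V^0_\tau=\mathfrak l_\tau x$. So $e>0$. Consequently $1-\Delta_+\Delta_-$ is invertible on every $\Delta_+\Delta_-$-stable subspace of $\mathcal K_+$.

On $\mathcal K_+\cap\mathcal K_-$, (3) gives $\Delta_+=-\Delta_0=\Delta_-$. Since $\Delta_\pm\mathcal K_\mp\subset\mathcal K_\pm$, this operator preserves the intersection. So $1-\Delta_0^2$ is invertible there, and the intersection lies in the image of $1-\Delta_0$. Finally, $1-\Delta_0$ is a signed sum of operators $\operatorname{Ind}_\lambda\operatorname{Res}_\lambda$ with $\lambda\ne0$. ∎

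## 4. The functor $\Gamma_R$ kills parabolic inductions

We return to the pair $(K,V)$ of §1.

**Proposition 4.** *If $\lambda\ne0$ and $C$ is perverse, then $\Gamma_R$ kills every perverse cohomology sheaf of $\operatorname{Ind}_\lambda C$.*

*Proof.* Write $P=P_\lambda$, and let $\mathcal C$ be the $\mathcal D$-module of $C$. Pull it back to $V^{\geq0}$ and push it forward to $V$. As a $\lambda$-graded space, the sections of the result are
$$E=\Gamma(\mathcal C)\otimes\operatorname{Sym}(V^{>0})^*\otimes\operatorname{Sym}V^{<0}\otimes\det V^{<0}.$$
The cocharacter $\lambda$ acts trivially on $\Gamma(\mathcal C)$, because it acts trivially on $V^0$ and $\mathcal C$ is equivariant.

Compute the direct image along $K/P$ by the de Rham complex. By Frobenius reciprocity, it suffices to show that
$$H^*(P,\ R\otimes\Lambda^\bullet(\mathfrak k/\mathfrak p)^*\otimes E)=0.$$
Cochains on the nilradical of $\mathfrak p$ only lower $\lambda$-weights. So it suffices that every weight of the coefficient module be negative.

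For a representation $U$, let $\operatorname{tr}U$ be the sum of its $\lambda$-weights and $|U|$ the sum of their absolute values. The weights in question are at most
$$\operatorname{tr}\upsilon+\tfrac12(|M_A|+\operatorname{tr}M_A)+\tfrac12|\mathfrak k|+\tfrac12(\operatorname{tr}V-|V|).$$
The quiver gives $\det V=\upsilon^{-2}\det_A^{-1}\det_{A'}$. So this bound equals
$$\tfrac12\big(|M_A|+\operatorname{tr}M_{A'}-|V|+|\mathfrak k|\big).\tag{4}$$

Let $i_0,i_1$ be the first and last vertices in $[0,n/2]$. We have $|\operatorname{Sym}^2U|=\frac12|U\otimes U|+|U|$ and $|\Lambda^2U|=\frac12|U\otimes U|-|U|$. Summing over all $n$ vertices gives
$$|V|-|\mathfrak k|=|M_{i_0}|+|M_{i_1}|+\tfrac12\sum_i\big(|\operatorname{Hom}(M_i,M_{i-1})|-|\operatorname{End}M_i|\big).$$

For real $y$, let $\nu_i(y)$ count the weights $\mu$ of $M_i$ for which $y$ lies between $0$ and $\mu$. Then $|\operatorname{Hom}(M_i,M_j)|=\int(d_j\nu_i+d_i\nu_j-2\nu_i\nu_j)$. The last sum is therefore
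$$\sum_i\int(\nu_i-\nu_{i-1})^2+\sum_i(d_{i-1}-2d_i+d_{i+1})|M_i|.$$
The second difference of $d$ is $+1$ at $\pm A,\pm A'$ and $-1$ at $\pm i_0,\pm i_1$, with coinciding contributions added. Hence (4) equals
$$\tfrac12(\operatorname{tr}M_{A'}-|M_{A'}|)-\tfrac14\sum_i\int(\nu_i-\nu_{i-1})^2.$$

Both terms are at most $0$. If the second vanishes, all $M_i$ have the same nonzero weights. These weights are then symmetric about $0$, so $\operatorname{tr}M_{A'}=0<|M_{A'}|$. Thus (4) is negative. ∎

## 5. The cuspidality criterion

**Lemma 5.** *Let $r=0$. Every simple equivariant perverse sheaf other than $\mathrm{IC}(u)$ is induced, and $\Gamma_R(\mathrm{IC}(u))\neq0$.*

*Proof.* Since $M_{\pm A}=0$, some central cocharacter $\lambda_0$ acts on $V$ with weight $2$. So every element of $V$ is nilpotent, and $\operatorname{Ind}_{(h,2)}=\operatorname{Ind}_{h-\lambda_0}$ in (1). The cocharacter $h-\lambda_0$ fixes $e$, and it is nonzero unless $Ke$ is open.

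So simple sheaves with smaller support are induced, and $\Gamma_R$ kills them. The $\mathcal D$-module $\mathcal O(V^\circ)u$ contains $u$, so $\Gamma_R$ does not kill it. Hence $\Gamma_R(\mathrm{IC}(u))\ne0$.

By §1.2, the $\det_i$ with $i\in J$ form a basis of the character group of $I$. So the irreducible equivariant local systems on $V^\circ$ are spanned by the functions $\prod_{i\in J'}f_i^{-1/2}$, for $J'\subset J$. Let $F$ be the IC extension of one of them, and suppose $i\in J\setminus J'$.

The $f_j$ are Gram determinants of the members of two flags, so $f_i$ can vanish while the others do not. Hence $F$ is a local system near a generic point $x$ of some component of $\{f_i=0\}$.

The orbit of $x$ has codimension one, so $\dim K_x=1$. The group $K_x$ contains a nonzero cocharacter $h-\lambda_0$, so $K_x^\circ=\mathbb G_m$. It acts nontrivially on the normal line $N$, because $I$ is finite. Now $F|_{x+N}$ is constant, so its unit is an isomorphism for any $\lambda$ that is positive on $N$. By Lemma 2, $F$ is induced. ∎

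**Slices at semisimple points.** Let $s\in V$ be semisimple, let $\mathfrak m=\mathfrak g^s$, and let $K'=K_s^\circ$. Take $N=\mathfrak m_1=\mathfrak z\oplus V'$, where $\mathfrak z$ is central in $\mathfrak m$ and $V'=[\mathfrak m,\mathfrak m]_1$. Then
$$\dim V'-\dim K'=r-\dim\mathfrak z.$$
If $s$ is the semisimple part of a point of $V^\circ$, then $(K',V')$ is our model with $r=0$.

Shrink $N^\circ$ so that $\operatorname{ad}y$ is invertible on $\mathfrak g/\mathfrak m$ for $y\in N^\circ$. Consider an equivariant complex with nilpotent singular support. Its characteristic covectors at $y\in N^\circ$ are nilpotent and commute with $y$. So they lie in $[\mathfrak m,\mathfrak m]_{-1}=V'^*$.

Restriction of such complexes to $(s+V')\cap N^\circ$ is therefore non-characteristic. It is perverse exact up to shift, and it preserves nilpotency of the singular support. Write $F'$ for the perverse restriction of a character sheaf $F$. By Lemmas 1 and 2, if $F$ is cuspidal then $F'$ is not induced.

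**Lemma 6.** *Let $F$ be a character sheaf, and let $s$ be the semisimple part of a point of $V^\circ$. If $\mathrm{IC}(u)$ is a constituent of $F'$, then $\Gamma_R(F)\ne0$.*

*Proof.* By Lemma 5, $(\upsilon\otimes\Gamma(\mathcal F'))^{K'}$ is a nonzero representation of $K_s/K'$. This group acts faithfully on $M_A$ by sign changes, so each of its characters occurs in $\Lambda^\bullet M_A$. Hence $(R\otimes\Gamma(\mathcal F'))^{K_s}\ne0$.

This is the space of invariant sections of the $\mathcal O$-module restriction of $R\otimes\mathcal F$ to $K\times^{K_s}(s+V')$. That variety is closed in $V$, being a fibre of $V\to V/\!/K$. Since $V$ is affine and $K$ is reductive, such sections lift to $\Gamma_R(F)$. ∎

**Proposition 7.** *A cuspidal character sheaf $F$ has full support, and $\Gamma_R(F)\ne0$.*

*Proof.* Among the points where $F$ has nonzero stalk, choose one whose semisimple part $s$ has $\dim\mathfrak g^s$ minimal. Then $F'\neq0$.

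Suppose $F$ has nonzero stalk at $y\in(s+V')\cap N^\circ$. The centraliser of the semisimple part of $y$ lies in $\mathfrak m$, so it equals $\mathfrak m$ by minimality. Hence $y-s$ is nilpotent. Thus $F'$, extended by zero, is an orbital sheaf on $V'$.

Any simple quotient of $F'$ is then an orbital character sheaf that is not induced. Proposition 3 gives $\dim\mathfrak z\ge r$. So $\mathfrak z$ is a Cartan subspace and $\mathfrak m$ is its centraliser. Cartan subspaces are conjugate, so $(K',V')$ is our model with $r=0$. By Lemma 5, the quotient is $\mathrm{IC}(u)$.

Thus $F$ has nonzero stalk at $s+e$ for $e$ in the open orbit of $V'$. The characteristic covectors there lie in $V'^*$ and are conormal to that orbit, so they vanish. Hence $F$ is a nonzero local system near $s+e$, and it has full support.

We could therefore have started from a generic point of $V^\circ$. Lemma 6 now applies. ∎

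Propositions 4 and 7 prove part (3) of the Theorem.

## 6. Radial parts

The trace form identifies $V^*$ with the self-adjoint maps of degree $+1$. Let $\xi_\alpha$ and $\xi^\alpha$ be dual bases of $V$ and $V^*$, and let $\partial_\alpha$ be differentiation along $\xi_\alpha$. Put
$$Y=\sum_\alpha\xi^\alpha\partial_\alpha,\qquad D_\ell=\operatorname{tr}(Y^{n\ell}|M_A)\quad(\ell\ge1).$$
The matrix $Y$ has commuting entries. The $D_\ell$ are invariant constant coefficient operators, and their common zeros are the nilpotent elements of $V^*$.

On tuples $\psi=(\psi_a)_{a\in S}$ of functions of $z_1,\dots,z_r$, define
$$(\Theta\psi)_a=z_a\frac{\partial\psi_a}{\partial z_a}+\frac12\sum_{b\in S\setminus a}\frac{z_a}{z_a-z_b}(\psi_a-\psi_b),\qquad(z^{-1}\psi)_a=z_a^{-1}\psi_a.$$
For a polynomial $\mathsf b$, let $C_\ell^{S,\mathsf b}g$ be the sum of the entries of $(z^{-1}\mathsf b(\Theta))^\ell(g,\dots,g)$.

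**Proposition 8.** *For every local holomorphic function $g(z_1,\dots,z_r)$,*
$$D_\ell(g\,\Phi_S)=\big(C_\ell^{S,\mathsf b_1}g+C_\ell^{S^c,\mathsf b_2}g\big)\,\Phi_S,$$
*where*
$$\mathsf b_1(t)=t^{n/2+A-B}(t+\tfrac12)^{n/2-A+B},\qquad\mathsf b_2(t)=t^{n/2+A+B}(t-\tfrac12)^{n/2-A-B}.$$

*Proof. Step 1: differentiation rules.* The vector $v_a=\sum_ie_{a,i}$ has eigenvalue $x_a$, and $(v_a,v_a)=n$. Let $G_a$ be the self-adjoint operator that kills $v_a$ and inverts $x_a-x$ on $v_a^\perp$. Differentiating $xv_a=x_av_a$ gives
$$\partial_\alpha x_a=\tfrac1n(\xi_\alpha v_a,v_a),\qquad\partial_\alpha v_a=G_a\xi_\alpha v_a.$$
Multiplying by $x_a-x$, one checks that for $b\ne a$
$$G_ae_{b,i}=\sum_{c=0}^{n-1}\frac{x_a^{n-1-c}x_b^c}{z_a-z_b}\,e_{b,i-c},\qquad G_ae_{a,i}=\sum_{c=0}^{n-1}\frac{n-1-2c}{2n\,x_a}\,e_{a,i-c}.$$
On the Jordan blocks, $G_a=\sum_{c\ge0}x^c/x_a^{c+1}$.

Write $\mathrm{pr}_i$ for the projection to $M_i$. For $v\in M_i$ and $w,w'\in M$, duality of the bases gives
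$$\sum_\alpha(\xi_\alpha w,w')\,\xi^\alpha v=\tfrac12\mathrm{pr}_{i+1}\big((w',v)w+(w,v)w'\big).$$
Substitution gives three rules, in which $\{\cdot\}$ is the fractional part:
$$(Yx_b)\,e_{a,i}=\tfrac1n[a=b]\,e_{a,i+1},\tag{5}$$
$$\begin{aligned}Ye_{a,i}&=\tfrac12\operatorname{tr}(\mathrm{pr}_iG_a)\,e_{a,i+1}+\tfrac12\mathrm{pr}_{i+1}G_ae_{a,-i}\\&=\frac12\Big(\sum_{b\ne a}\frac{x_a^{n-1}}{z_a-z_b}+\frac{d_i-r+\{2i/n\}}{x_a}\Big)e_{a,i+1},\end{aligned}\tag{6}$$
and, for $b\ne a$ and $i=j+c$ with $0\le c<n$,
$$\sum_\alpha\xi^\alpha e_{b,i}\otimes\partial_\alpha e_{a,j}=\tfrac12e_{a,i+1}\otimes\mathrm{pr}_jG_ae_{b,i}=\frac{x_a^{n-1-c}x_b^c}{2(z_a-z_b)}\,e_{a,i+1}\otimes e_{b,j}.\tag{7}$$

Next use $d\log\det X=\operatorname{tr}(X^{-1}dX)$. It shows that $(Y\log f_j)e_{a,i}$ equals $x_a^{-1}e_{a,i+1}$ if the path defining $f_j$ uses the arrow $i+1\to i$, and equals $0$ otherwise. Counting paths gives
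$$(Y\log u)\,e_{a,i}=-\frac{\min(d_i,d_{i+1})-r}{2x_a}\,e_{a,i+1}.\tag{8}$$
Put $\epsilon_i=d_i-\min(d_i,d_{i+1})$. It equals $1$ on $[0,A)\cup[n/2,n/2+B)$ modulo $n$, and $0$ elsewhere.

*Step 2: one application of $Y$.* Let $j=\pm A$. Write $\bigwedge_{b\in S}e_{b,j}=e_{a,j}\wedge\omega_a$, where $\omega_a$ is the signed wedge of the other factors. Let $w$ be a scalar function such that $(Y\log w)e_{a,i}=w_ix_a^{-1}e_{a,i+1}$ for $a\in S$, with constants $w_i$. Set
$$\Psi_c(\psi)=w\,u\,\delta_S^{-1/2}\sum_{a\in S}x_a^{-c}\psi_a\;e_{a,j+c}\otimes\omega_a.$$

Apply $Y$, with the matrices $\xi^\alpha$ acting on the first tensor factor, and use Leibniz's rule and (5)–(8). The derivative of $\delta_S^{-1/2}$ cancels the terms of (6) with $b\notin S$. In (7), replacing $e_{a,j}$ by $e_{b,j}$ turns $\omega_b$ into $-\omega_a$. For $0\le c<n$ and $i=j+c$, the result is
$$Y\Psi_c(\psi)=\Psi_{c+1}((\Theta-s_c)\psi),\qquad s_c=\tfrac12\big(\lfloor2i/n\rfloor-\epsilon_i\big)-\tfrac jn-w_i.\tag{9}$$
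Since $\Psi_n(\psi)=\Psi_0(z^{-1}\psi)$, the operator $Y^n$ acts on $\psi$ by $z^{-1}\prod_c(\Theta-s_c)$.

*Step 3: the trace.* A constant volume form identifies $\Lambda^kM_A$ with $\Lambda^{r-k}M_{-A}$. Under this identification, the trace of $Z\in\operatorname{End}M_A$ is the sum of two derivation actions: that of $Z$ on $\Lambda^kM_A$, and that of its adjoint on $\Lambda^{r-k}M_{-A}$. We apply this to $Z=Y^{n\ell}|M_A$, whose adjoint is $Y^{n\ell}|M_{-A}$.

For the first action, take $j=A$ and $w=\prod_{a\in S}x_a^{n/2-A}$, so that $w_i=\frac12-\frac An$. The derivation sends $g\Phi_S$ to the image of $Y^{n\ell}\Psi_0(g,\dots,g)$ under the wedge product. In (9), $s_c=-\frac12$ for $A\le i<n/2+B$, and $s_c=0$ for $n/2+B\le i<n+A$. This gives the term with $\mathsf b_1$.

For the second action, note that $(x^{2A}e_{a,A},e_{b,A})=[a=b]x_a^{2A}$. So $\bigwedge_{a=1}^re_{a,A}$ is $f_A^{-1/2}\prod_ax_a^A$ times a constant volume element. Up to a constant, $\Phi_S$ therefore corresponds to
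$$w\,u\,\delta_{S^c}^{-1/2}\bigwedge_{a\notin S}e_{a,-A},\qquad w=f_A^{-1/2}\prod_{a\in S}x_a^{n/2}\prod_{a\notin S}x_a^A.$$
Apply Step 2 to $S^c$, with $j=-A$. Here $w_i=\frac An-\frac12[i<A]$ for $-A\le i<n-A$. So $s_c=0$ for $-A\le i<n/2+B$, and $s_c=\frac12$ for $n/2+B\le i<n-A$. This gives the term with $\mathsf b_2$. ∎

## 7. End of the proof

Let $\mathsf b=\prod_{c=0}^{n-1}(t-s_c)$ be $\mathsf b_1$ or $\mathsf b_2$, with the roots now ordered so that $s_0=0$. Consider the Dunkl operators of $G_{n,1,k}$:
$$y_a=\frac1n\frac\partial{\partial x_a}+\frac1{2n}\sum_{b\ne a}\sum_{\zeta^n=1}\frac1{x_a-\zeta x_b}(1-\mathsf s_{ab}^\zeta)+\frac1{x_a}\sum_{c=0}^{n-1}\Big(\frac cn-s_c\Big)\varepsilon_{a,c}.$$
Here $\mathsf s_{ab}^\zeta$ is the reflection in $x_a=\zeta x_b$. The operator $\varepsilon_{a,c}$ projects onto functions that transform like $x_a^{-c}$ under $x_a\mapsto\zeta x_a$.

For $0\le c<n$ we have
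$$\frac1n\sum_\zeta\frac{\zeta^{-c}}{x_a-\zeta x_b}=\frac{x_a^{n-1-c}x_b^c}{z_a-z_b}.$$
So $y_a(x_a^{-c}\psi_a)=x_a^{-c-1}((\Theta-s_c)\psi)_a$ for every permutation-equivariant tuple $\psi$. On invariant functions, therefore, $\sum_{a\in S}y_a^{n\ell}=C_\ell^{S,\mathsf b}$.

Now take $W=G_{n,1,k}\times G_{n,1,r-k}$, with $\mathsf b_1$ on the first factor and $\mathsf b_2$ on the second. The $x_a$, the $y_a$ and $W$ generate a rational Cherednik algebra $\mathbf H$. Its category $\mathcal O$ consists of the finitely generated modules on which the $y_a$ act locally nilpotently. We use the following theorem.

> **KZ functor** ([GGOR, Theorems 5.13 and 5.14], with the dimension formula of [AK]). Localising away from the reflection hyperplanes and taking monodromy is an exact functor $\mathrm{KZ}$. It identifies the quotient of $\mathcal O$ by the torsion modules with the category of finite-dimensional modules over the Hecke algebra of $W$.

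For our parameters the Hecke relations are $(T-1)^2=0$ and $\prod_c(T-e^{2\pi\sqrt{-1}s_c})=0$. So the Hecke algebra is
$$H=H_k^{n/2+A-B}\otimes H_{r-k}^{n/2+A+B}.$$
The relations are invariant under $T\mapsto T^{-1}$, so duality of local systems permutes the simple $H$-modules.

Let $Q\in\mathcal O$ be the universal module generated by a $W$-invariant vector killed by all $p_\ell=\sum_{a=1}^ry_a^{n\ell}$. Suppose that $L\in\mathcal O$ is simple and $\mathrm{KZ}(L)\ne0$. Then $L^W\neq0$. The commuting, locally nilpotent operators $p_\ell$ have a common null vector in $L^W$, so $L$ is a quotient of $Q$.

Hence the composition factors of $\mathrm{KZ}(Q)$ are exactly the simple $H$-modules. The same holds for its dual $\mathcal E_k$, which is the local system on $X_k$ of solutions of the equations $p_\ell g=0$.

Finally, consider the equivariant $\mathcal D$-module
$$\mathcal M_k=(\mathcal D_V\otimes_{U\mathfrak k}R_k^*)\Big/\sum_\ell\mathcal D_VD_\ell\otimes R_k^*.$$
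Its Fourier transform is coherent and supported on the finitely many nilpotent orbits. So $\mathcal M_k$ is regular holonomic, and its composition factors are character sheaves.

The solutions of $\mathcal M_k$ are the $\mathfrak k$-equivariant $R_k$-valued functions killed by all $D_\ell$. On $V^\circ$, the $\Phi_S$ with $|S|=k$ form a local equivariant frame of $R_k$. So the local equivariant functions are the sums $\sum_Sg_S(z)\Phi_S$. By Proposition 8, the solution sheaf on $V^\circ$ is $\pi_*(\mathcal L_k\otimes z^*\mathcal E_k)$. Since $\mathcal L_k$ is self-dual, we obtain:

$(*)$ *The composition factors of $\mathcal M_k$ with full support are exactly the IC extensions of the irreducible summands of the $\mathcal V_k(\rho,\rho')$.*

Let $F$ be one of these IC sheaves. By $(*)$ it is a character sheaf. Let $s$ be the semisimple part of a point of $V^\circ$. On the open orbit of $V'$, the sheaf $F'$ is a nonzero sum of copies of the local system spanned by $u$. Lemma 6 gives $\Gamma_R(F)\ne0$, so $F$ is cuspidal by Proposition 4.

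Conversely, let $F$ be a cuspidal character sheaf. By Proposition 7 it has full support, and $(R_k\otimes\Gamma(\mathcal F))^K\ne0$ for some $k$. The $D_\ell$ commute and act locally nilpotently on this space, so they have a common null vector. That vector defines a surjection $\mathcal M_k\to\mathcal F$. By $(*)$, $F$ is in the list.

This proves part (1) and completes the proof of the Theorem. ∎
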